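# Logarithmic Bounds on Sobolev Norms by Continuation to Complex Time

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction and statement of the result
2. Finite dimensional approximations and holomorphic solutions
3. Two a priori estimates in complex time
4. Bounds on Fourier tails and Sobolev norms

## 1. Introduction and statement of the result

Let $u$ solve the linear Schrödinger equation

$$i\partial_t u=-\Delta u+V(x,t)u,\qquad u(0)=u_0,\tag{1.1}$$

on the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$. The potential $V$ is $2\pi$-periodic in $x$, is real on $\mathbb R^2$, and extends to a bounded holomorphic function on a strip

$$D=\{(x,t)\in\mathbb C^2:\ |\operatorname{Im}x|<\rho_0,\ |\operatorname{Im}t|<\rho_0\},\qquad \rho_0>0.$$

For $f=\sum_j\hat f(j)e^{ijx}$ we write $\|f\|^2=\sum_j|\hat f(j)|^2$ and $\|f\|_{H^s}^2=\sum_j(1+|j|^{2s})|\hat f(j)|^2$. This note gives a short, self-contained proof of the following bound.

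**Theorem.** *For every $s>0$ there is a constant $C_s$, depending only on $s$, $\rho_0$ and $\sup_D|V|$, such that for all $u_0\in H^s$ and $t\in\mathbb R$,*

$$\|u(t)\|_{H^s}\le C_s\Big(\|u_0\|_{H^s}+[\log(|t|+2)]^{s}\,\|u_0\|\Big).\tag{1.2}$$

*In particular, for every $\varsigma\ge1$,*

$$\|u(t)\|_{H^s}\le C_{s,\varsigma}\,[\log(|t|+2)]^{\varsigma s}\,\|u_0\|_{H^s}.\tag{1.3}$$

*Remark.* Inequality (1.3), for some $\varsigma>3$, is the theorem of Wang [W], and our hypotheses are the ones used there. The introduction of [W] mentions only a bound for $V$ on $\mathbb R^2$, but the bound on $D$ is invoked just before [W, (3.2)]. An example at the end of sect. 4 shows that it cannot be dropped. The exponent $\varsigma=1$ is due to Maspero and Robert [MR, Theorem 1.9], who point out that it is optimal by an example of Bourgain [MR, Remark 1.10]. Our contribution is the proof.

For smooth potentials, Bourgain [B] obtained the bound $C_{s,\epsilon}(|t|+1)^\epsilon$ for every $\epsilon>0$. Wang reaches (1.3) by making $V$ periodic in time, localizing the eigenfunctions of a truncated Floquet operator, treating three frequency ranges separately, and interpolating from $s=\log|t|$.

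The later proofs known to us are of two kinds. Fang and Zhang [FZ] make Delort's normal form [D] quantitative, and Wu and Xue [WX] have recently carried this method beyond the Gevrey classes. Maspero and Robert use an adiabatic iteration, following Nenciu [N2]. Both kinds of proof build approximations of arbitrary order, estimate how the constants grow with the order, and then optimize the order. They also cover settings not treated here, such as higher dimensional tori or unbounded perturbations.

The proof below needs no Floquet theory, no expansion and no interpolation. After a Fourier truncation, solutions are holomorphic in time. Fix $0<\rho<\rho_0$ and a large integer $N$, and let $F_t$ be the space of solutions whose value *at the complex time $t+i\rho$* is a trigonometric polynomial of degree at most $N$. Energy estimates give three facts, with a constant $b$ depending only on $V$ and $\rho$.

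- From $t$ to $t+i\rho$, an element of $F_t$ grows by a factor of at most $e^{\rho(N^2+b)}$.
- From $t+i\rho$ to $t+1+i\rho$, any solution grows by a factor of at most $e^b$.
- The distance from any solution to $F_{t+1}$ is at most $e^{-\rho((N+1)^2-b)}$ times its norm at $t+1+i\rho$.

The product of the three factors is $O(e^{-2\rho N})$, so $F_t$ hardly moves for a time exponentially long in $N$. The distance from $u$ to $F_t$ measures the high frequency part of $u(t)$, and (1.2) follows.

The ingredients have earlier sources. Almost invariant subspaces attached to spectral gaps underlie [N1, N2, MR], where they are constructed recursively. Integration in complex time was used to obtain exponentially small adiabatic transitions by Hwang and Pechukas [HP], Joye, Kunz and Pfister [JKP], and Joye and Pfister [JP], for scattering from $t=-\infty$ to $t=+\infty$. Inequality (3.3) below is the cone inequality from the theory of inertial manifolds; see [MS, R] and the survey [Z]. The step we have not found in the literature is to define the subspaces by the single condition at $t+i\rho$ and to derive all their properties from the cone inequality and the horizontal bound (3.2).

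The truncation is made in sect. 2. The energy estimates and the proposition on $F_t$ are proved in sect. 3, and the theorem in sect. 4.

## 2. Finite dimensional approximations and holomorphic solutions

For real $r\ge0$, let $P_r$ be the projection onto the frequencies $|j|\le r$, and let $Q_r=I-P_r$. Put $\rho=\rho_0/2$ and introduce a second Hilbert norm,

$$\|f\|_*^2=\sum_j e^{2\rho|j|}|\hat f(j)|^2 .$$

The exponentials $e^{ijx}$ are orthogonal for both $\|\cdot\|$ and $\|\cdot\|_*$.

Let $\hat V(k,z)$ be the Fourier coefficients of $V(\cdot,z)$. Shifting the contour in $x$ gives $|\hat V(k,z)|\le e^{-\rho_0|k|}\sup_D|V|$ for $|\operatorname{Im}z|<\rho_0$. Multiplication by $e^{ikx}$ has operator norm at most $e^{\rho|k|}$ for either norm. Hence, with $b=\sup_D|V|\sum_{k\in\mathbb Z}e^{-\rho|k|}$,

$$\|V(\cdot,z)f\|\le b\|f\|,\qquad \|V(\cdot,z)f\|_*\le b\|f\|_*\qquad(|\operatorname{Im}z|<\rho_0).\tag{2.1}$$

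For a positive integer $K$, consider on the finite dimensional space $X=P_KL^2(\mathbb T)$ the ordinary differential equation

$$iu'(z)=H(z)u(z),\qquad H(z)=-\Delta+P_KV(\cdot,z).\tag{2.2}$$

All our estimates will be independent of $K$. The following standard lemma transfers them to (1.1).

**Lemma 2.1.** *Let $u\in C(\mathbb R,L^2)$ solve (1.1), and let $u_K$ solve (2.2) with $u_K(0)=P_Ku_0$. Then $\|u(t)-u_K(t)\|\to0$ as $K\to\infty$, for every real $t$.*

*Proof.* We have $Vu-P_KVu_K=Q_KVu+P_KV(u-u_K)$. For $0\le t\le T$, Duhamel's formula therefore gives

$$\|u(t)-u_K(t)\|\le\|Q_Ku_0\|+\int_0^T\|Q_KVu\|\,d\tau+b\int_0^t\|u-u_K\|\,d\tau .$$

The first two terms tend to zero by dominated convergence, and Gronwall's inequality gives the claim. Negative times are treated in the same way. $\square$

The matrix $H(z)$ is holomorphic on the simply connected strip $|\operatorname{Im}z|<\rho_0$. So every solution of the linear equation (2.2) is holomorphic on the whole strip. Let $\mathcal S$ be the space of these solutions. Evaluation at any point of the strip is a linear bijection from $\mathcal S$ onto $X$.

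For real $t$ the matrix $H(t)$ is Hermitian. Hence

$$\|u\|_{\mathcal S}:=\|u(t)\|\qquad(t\in\mathbb R)\tag{2.3}$$

does not depend on $t$, and it makes $\mathcal S$ a Hilbert space. Distances and orthogonal projections in $\mathcal S$ refer to this norm.

## 3. Two a priori estimates in complex time

Fix an integer $N\ge b$. Write $P=P_N$, $Q=Q_N$, and set

$$\alpha=N^2+b,\qquad\beta=(N+1)^2-b,\qquad q(f)=\|Qf\|^2-\|Pf\|^2.\tag{3.1}$$

Then $\alpha<\beta$. Define $q_*$ in the same way as $q$, with $\|\cdot\|_*$ in place of $\|\cdot\|$.

**Lemma 3.1.** *For $u\in\mathcal S$, real $t,t'$, and $\alpha\le\mu\le\beta$,*

$$\|u(t'+i\rho)\|\le e^{b|t'-t|}\,\|u(t+i\rho)\|,\tag{3.2}$$

$$q(u(t+i\rho))\ge e^{2\rho\mu}\,q(u(t)).\tag{3.3}$$

*Inequality (3.3) also holds for $q_*$.*

*Proof.* Since $\Delta$ is Hermitian, along the line $\operatorname{Im}z=\rho$ we have

$$\Big|\frac{d}{dt}\|u\|^2\Big|=2\,|\operatorname{Im}\langle Vu,u\rangle|\le2b\|u\|^2 .$$

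This gives (3.2).

For (3.3), let $w(y)=u(t+iy)$, so that $w'=H(t+iy)w$. The eigenvalues of $-\Delta$ are at most $N^2$ on the range of $P$ and at least $(N+1)^2$ on the range of $Q$. Using (2.1) and $\|Qw-Pw\|=\|w\|$, we get

$$\begin{aligned}
\frac12\frac{d}{dy}q(w)&=\operatorname{Re}\langle-\Delta w+P_KVw,\ Qw-Pw\rangle\\
&\ge(N+1)^2\|Qw\|^2-N^2\|Pw\|^2-b\|w\|^2\\
&=\beta\|Qw\|^2-\alpha\|Pw\|^2\ \ge\ \mu\,q(w).
\end{aligned}$$

Thus $e^{-2\mu y}q(w(y))$ is nondecreasing on $[0,\rho]$, which gives (3.3). The computation used only (2.1) and the orthogonality of the exponentials, so it also applies to $q_*$. $\square$

For real $t$, define

$$F_t=\{v\in\mathcal S:\ Qv(t+i\rho)=0\}.$$

**Proposition.** (i) *The map $v\mapsto Pv(t)$ is a bijection from $F_t$ onto $PX$, and*

$$\|Qv(t)\|_*\le\|Pv(t)\|_*\qquad(v\in F_t).\tag{3.4}$$

(ii) *If $u\in\mathcal S$ and $|t'-t|\le1$, then*

$$\operatorname{dist}(u,F_{t'})\le\operatorname{dist}(u,F_t)+e^{b-\rho(\beta-\alpha)}\|u\|_{\mathcal S}.\tag{3.5}$$

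*Proof.* (i) If $v\in F_t$, then $q_*(v(t+i\rho))\le0$. By (3.3), $q_*(v(t))\le0$, which is (3.4). In particular $Pv(t)=0$ forces $v=0$, so the map is injective. Evaluation at $t+i\rho$ shows that $\dim F_t=\dim PX$, so it is bijective.

(ii) For $v\in F_t$, (3.3) with $\mu=\alpha$ gives $-\|v(t+i\rho)\|^2\ge e^{2\rho\alpha}q(v(t))\ge-e^{2\rho\alpha}\|v(t)\|^2$. That is,

$$\|v(t+i\rho)\|\le e^{\rho\alpha}\|v\|_{\mathcal S}\qquad(v\in F_t).\tag{3.6}$$

Next take any $f\in\mathcal S$. By (i), we can subtract an element of $F_{t'}$ from $f$ so that the difference $g$ satisfies $Pg(t')=0$. By the definition of $F_{t'}$, also $Qg(t'+i\rho)=Qf(t'+i\rho)$. Now (3.3) with $\mu=\beta$ gives

$$e^{2\rho\beta}\|g\|_{\mathcal S}^2=e^{2\rho\beta}q(g(t'))\le q(g(t'+i\rho))\le\|f(t'+i\rho)\|^2 .$$

Therefore

$$\operatorname{dist}(f,F_{t'})\le e^{-\rho\beta}\|f(t'+i\rho)\|\qquad(f\in\mathcal S).\tag{3.7}$$

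Finally, let $v$ be the orthogonal projection of $u$ onto $F_t$. Applying (3.7), (3.2) and (3.6) in turn,

$$\operatorname{dist}(v,F_{t'})\le e^{-\rho\beta}\|v(t'+i\rho)\|\le e^{b-\rho\beta}\|v(t+i\rho)\|\le e^{b-\rho(\beta-\alpha)}\|v\|_{\mathcal S}.$$

Since $\|v\|_{\mathcal S}\le\|u\|_{\mathcal S}$ and $\|u-v\|_{\mathcal S}=\operatorname{dist}(u,F_t)$, the triangle inequality gives (3.5). $\square$

## 4. Bounds on Fourier tails and Sobolev norms

We use the gap at frequency $2r$ to limit the transfer of mass from frequencies below $r$ to frequencies above $3r$.

**Lemma 4.1.** *Let $u$ solve (1.1) with $u_0\in L^2$. For all real $r\ge b+1$ and all $t\in\mathbb R$,*

$$\|Q_{3r}u(t)\|\le\|Q_ru_0\|+e^b(|t|+3)\,e^{-\rho r}\|u_0\|.\tag{4.1}$$

*Proof.* By Lemma 2.1 it suffices to prove this for $u\in\mathcal S$, with $u_0=u(0)$. We may assume $\|u\|_{\mathcal S}=1$. Take $N=\lfloor2r\rfloor$ in sect. 3. Then $P=P_{2r}$, $Q=Q_{2r}$, and

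$$\beta-\alpha=2N+1-2b\ge4r-1-2b\ge r.$$

By part (i) of the proposition, there is $v\in F_0$ with $Pv(0)=P_ru_0$. By (3.4),

$$\|Qv(0)\|\le e^{-2\rho r}\|Qv(0)\|_*\le e^{-2\rho r}\|P_ru_0\|_*\le e^{-\rho r}.$$

Since $u_0-v(0)=Q_ru_0-Qv(0)$, it follows that

$$\operatorname{dist}(u,F_0)\le\|Q_ru_0\|+e^{-\rho r}.\tag{4.2}$$

We go from $0$ to $t$ in at most $|t|+1$ steps of length at most one. Applying (3.5) at each step gives

$$\operatorname{dist}(u,F_t)\le\operatorname{dist}(u,F_0)+(|t|+1)\,e^{b-\rho r}.\tag{4.3}$$

Let $w$ be the orthogonal projection of $u$ onto $F_t$, so that $\|w\|_{\mathcal S}\le1$. By (3.4) again,

$$\|Q_{3r}w(t)\|\le e^{-3\rho r}\|Qw(t)\|_*\le e^{-3\rho r}\|Pw(t)\|_*\le e^{-\rho r}.$$

Hence

$$\|Q_{3r}u(t)\|\le\operatorname{dist}(u,F_t)+e^{-\rho r}.\tag{4.4}$$

Combining (4.2)–(4.4) proves (4.1). $\square$

*Proof of the Theorem.* By Fubini's theorem, every $f\in L^2$ satisfies

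$$\sum_j|j|^{2s}|\hat f(j)|^2=2s\int_0^\infty\|Q_rf\|^2\,r^{2s-1}dr.\tag{4.5}$$

Set $R=b+1+\frac2\rho\big(b+\log(|t|+3)\big)$. For $r\ge R$, Lemma 4.1 gives

$$\|Q_{3r}u(t)\|\le\|Q_ru_0\|+e^{-\rho r/2}\|u_0\|.$$

For $r<R$, conservation of the $L^2$ norm gives $\|Q_{3r}u(t)\|\le\|u_0\|$. Using (4.5) for both $u(t)$ and $u_0$, we obtain

$$\begin{aligned}
3^{-2s}\sum_j|j|^{2s}|\hat u(j,t)|^2&=2s\int_0^\infty\|Q_{3r}u(t)\|^2\,r^{2s-1}dr\\
&\le R^{2s}\|u_0\|^2+2\|u_0\|_{H^s}^2+4s\,\|u_0\|^2\int_0^\infty e^{-\rho r}r^{2s-1}dr .
\end{aligned}$$

The last integral is finite, and $R\le C\log(|t|+2)$ with $C$ depending only on $b$ and $\rho$. Together with $\|u(t)\|=\|u_0\|$, this proves (1.2). Inequality (1.3) follows because $\log(|t|+2)\ge\log2$. $\square$

*Remark on the hypothesis.* The following example is not part of the proof. It shows that (1.3) can fail for every $\varsigma$ if $V$ is entire but bounded only on $\mathbb R^2$. The mechanism is the familiar resonant transfer between two levels.

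Work with even functions, in the orthonormal basis $e_0=1$, $e_k=\sqrt2\cos kx$ $(k\ge1)$. For $j\ge1$ let $V_j=j^{-2}\cos x\,\cos((2j+1)t)$. The mean of $e^{-it\Delta}V_je^{it\Delta}$ over $[0,2\pi]$ is $\sigma_j/(4j^2)$, where $\sigma_j$ exchanges $e_j$ and $e_{j+1}$ and annihilates the other $e_k$. Since $e^{2\pi i\Delta}=I$, Duhamel's formula shows that the flow with potential $V_j$ over one period is

$$\exp\big(-i\pi\sigma_j/(2j^2)\big)+O(j^{-4})$$

in operator norm, with an absolute constant. So $j^2$ periods carry $e_j$ to $-ie_{j+1}+O(j^{-2})$.

Fix a large $j_0$, and put $t_{j_0}=0$ and $t_{j+1}=t_j+2\pi j^2$. Let $\chi_j$ be the convolution of the indicator of $[t_j,t_{j+1}]$ with $\pi^{-1/2}e^{-t^2}$, and set

$$V=\sum_{j\ge j_0}\chi_j(t)V_j(x,t).$$

This potential is real and bounded on $\mathbb R^2$. It is entire, because on compact subsets of $\mathbb C^2$ the $j$-th term is $O(e^{Cj-t_j^2/2})$.

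Each $\chi_j$ differs from the corresponding indicator by at most $2$ in $L^1(\mathbb R)$. By Duhamel's formula and unitarity, the solution with $u_0=e_{j_0}$ therefore satisfies

$$\|u(t_j)-(-i)^{j-j_0}e_j\|\le C\sum_{k\ge j_0}k^{-2}\le\tfrac12\qquad(j\ge j_0).$$

Hence $\|u(t_j)\|_{H^s}\ge j^s/2$, while $t_j\le2\pi j^3$.
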